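\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\bP}{\bar\Phi}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}

\title{The Value of a Third Message:\\ Optimal Regret in Deviation-Based Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A recommender sends one of $K$ messages to each of $T$ informed users and learns an unknown state from their choices. We characterize the optimal regret for every $K\ge2$ and every dimension $d$ of the state. In the one-dimensional model of Komiyama and Noda, always recommending the arm that looks better costs $(1+o(1))T/(6\sqrt2\pi^2\log^{3/2}T)$. The best of all binary policies costs $(1+o(1))\sqrt{\log T}\log\log T/(2\sqrt2e\log2)$. Hence logarithmic regret is not optimal with two messages, and bounded regret is impossible. For $d\ge2$, the optimal binary regret is an explicit multiple of $\sqrt{\log T}$, asymptotically. With $K\ge3$ messages, the optimal regret is of order $\min\{d,T\}/K^2$, uniformly in all three parameters.
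\end{abstract}

{\small\textbf{JEL Codes:} C44, D82, D83}

\section{Introduction}

People who take advice from an algorithm often know something that it does not. A navigation app sees today's traffic, while a local driver knows which streets are best avoided. The app would like to absorb the driver's knowledge, but it sees only the route he takes. If its advice is always followed, the route tells it nothing.

\citet{KN} model this problem under the name \emph{deviation-based learning}. A recommender (she) meets $T$ users (he) in turn. The payoff difference between two arms is $x\theta+z$. The context $x$ is public, only users know the state $\theta$, and only the recommender sees the shock $z$. Komiyama and Noda analyze several specific policies. The \emph{straightforward policy}, which names the arm that looks better, has regret at least $T/\mathrm{polylog}(T)$. A \emph{ternary policy}, which can also say that the arms are close, has bounded regret. A binary policy that first explores and then exploits (the \emph{EvE policy}) has regret $O(\log T)$.

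These results compare policies, and they leave the comparison of message spaces open. Their lower bounds cover only the straightforward policy and its myopic variant, and the authors note that an optimal binary policy might rival the ternary one. They also expect, without proof, that their conclusions survive in higher dimensions. This paper settles both questions. Table~\ref{tab} summarizes the results.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.9}
\begin{tabular}{lll}
\toprule
 & \citet{KN} & This paper\\
\midrule
Straightforward policy, $d=1$ & $\Omega(T/\log^4T)$ & $\sim\dfrac{T}{6\sqrt2\,\pi^2\log^{3/2}T}$\\
Best binary policy, $d=1$ & $O(\log T)$ & $\sim\dfrac{\sqrt{\log T}\,\log\log T}{2\sqrt2\,e\log2}$\\
Best binary policy, $d\ge2$ & not analyzed & $\sim C_d\sqrt{\log T}$, $C_d$ explicit\\
Best policy, $K\ge3$ messages & $O(1)$ for $d=1$ & $\Theta(\min\{d,T\}/K^2)$\\
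\bottomrule
\end{tabular}
\caption{Expected regret. The exponent $4$ is the one delivered by the proof of Theorem~1 of \citet{KN}.}\label{tab}
\end{table}

First, we find the exact asymptotic regret of the straightforward policy. Almost all of it comes from states within $1/\sqrt{\pi\log T}$ of zero, which the recommender never tells apart.

Second, we show that a third message suffices in every dimension. The optimal regret grows linearly in the dimension and falls quadratically in the number of messages.

Third, and most importantly, we solve the binary case. To learn from a user, the recommender must make him nearly indifferent. With only two messages, this destroys nearly all the value of her advice to him. She should therefore question users whose decision is almost obvious, because advice is worth little to them. Such users are rare, but she can afford to wait longer for them as her estimate improves. We show that this policy is optimal up to an additive $O((\log\log T)^2)$ when $d=1$. The gap between two and three messages is thus unbounded, although it is far smaller than the failure of the straightforward policy suggests.

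Section~\ref{sec:lit} discusses earlier work, and Section~\ref{sec:model} sets up the model. Sections~\ref{sec:st}, \ref{sec:K} and \ref{sec:bin} treat the straightforward policy, three or more messages, and optimal binary policies. Section~\ref{sec:end} concludes. The Appendix contains the proofs.

\section{Related Literature}\label{sec:lit}

\paragraph*{Information Design}
The closest work is \citet{KN}. We use their model and two of their devices: a message for close calls, and the signal that their EvE policy uses to make a user indifferent. As in \citet{KG}, the sender commits to a signal. Several papers study a sender who learns about receivers from their actions. \citet{FTX} and \citet{PZTC} obtain regret of order $\log\log T$ when preferences or an updating bias are unknown. \citet{LL} learn an unknown prior by binary search over indifference points, with regret $\Theta(\log T)$ in general and $\Theta(\log\log T)$ for two actions. Their benchmark is a persuader who knows the receiver. Our recommender shares the users' objective and would have zero regret with unlimited messages, so those bounds do not apply here.

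\paragraph*{Learning from Observed Behaviors}
In contextual recommendation, a learner proposes an action and observes the user's optimal one \citep{GGK}. Horizon-free bounds polynomial in $d$ are now known \citep{Dew,Sak}, and \citet{ABWB} study recommendations in games. In contextual recommendation, the user needs no information from the learner. In our setting, the message determines both what he knows and what his choice reveals.

Our contribution is a lower bound for all policies, matched by upper bounds. Three ingredients have precedents in other problems. Exploring when it happens to be cheap is the theme of opportunistic bandits \citep{WGL}. Charging regret to the reduction of posterior uncertainty follows the spirit of \citet{RVR}. The rate $K^{-2}$ and the use of a companding function come from quantization theory \citep{GN}.

\section{Model}\label{sec:model}

\subsection{Environment}

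The state $\theta$ is uniform on the unit ball $\B$ of $\R^d$. Users know it and the recommender does not. In round $t$, a public context $x_t\sim\mathcal N(0,\mathrm{Id}_d)$ and a shock $z_t\sim\mathcal N(0,1)$ are drawn. All these variables are independent. Arm $-1$ pays $r_t(-1)=0$, and arm $1$ pays $r_t(1)=x_t\cdot\theta+z_t$. Thus arm $1$ is better when $z_t$ exceeds the \emph{cutoff} $v_t:=-x_t\cdot\theta$. The case $d=1$ is the model of \citet{KN}.

Having seen $x_t$ and the past, the recommender commits to a \emph{signal} $\mu_t$, which maps $z_t$ to one of $K$ messages. User $t$ sees $\mu_t$ and the message $a_t$, and computes $Z_t:=\E[z_t\mid\mu_t,a_t]$. He chooses $b_t=1$ if $Z_t>v_t$ and $b_t=-1$ otherwise. The recommender observes $z_t$, $a_t$ and $b_t$, but no payoff. A \emph{policy} is a rule for choosing signals, and it is \emph{binary} if $K=2$. Our lower bounds allow randomized policies, randomized signals, and knowledge of $T$. The policies we construct are deterministic.

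\subsection{Regret}

Let $\reg(t):=\max_br_t(b)-r_t(b_t)$ and $\Reg(T):=\sum_{t\le T}\reg(t)$. The \emph{optimal regret} $R^*_{K,d}(T)$ is the infimum of $\E[\Reg(T)]$ over policies with $K$ messages.

Let $\F_t$ be the recommender's information before $x_t$ arrives, and put $\rho_t:=\E[\reg(t)\mid\F_t]$. Each choice places $\theta$ on one side of a known hyperplane. The posterior is therefore uniform on a convex set $I_t$. We write $m_t$ for its mean, $\Sigma_t$ for its covariance, $w_t$ for its diameter, and
\[
D_t:=\sqrt{\tr\Sigma_t}\le1,\qquad s_t:=\frac2d\log\frac{\vol\B}{\vol I_t}.
\]
For $d=1$, we have $I_t=[l_t,u_t]$ and $s_t=2\log(2/w_t)$.

Logarithms are natural. Let $\phi$ and $\bP$ be the standard normal density and upper tail. For a standard normal $z$, define
\[
h(y):=\E[z\mid z>y]=\frac{\phi(y)}{\bP(y)},\qquad g(y):=h(y)-y,\qquad V(y):=\E[(z-y)^+]=g(y)\bP(y).
\]
The letters $c$ and $C$ denote positive constants that may change from line to line. They are universal unless a dependence is stated.

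\section{Binary Straightforward Policy}\label{sec:st}

\subsection{Policy and Learning}

Let $d=1$. The straightforward policy announces the sign of $x_tm_t+z_t$. Put $\xi_t:=|x_t|$ and $\zeta_t:=-\sgn(x_t)z_t$, so that $\zeta_t$ is standard normal and independent of $\xi_t$. The message says whether $\zeta_t>\xi_tm_t$. The user's choice then reveals on which side of the following point the state lies:
\begin{equation}\label{eq:cut}
y_t=\begin{cases}
h(\xi_tm_t)/\xi_t=m_t+g(\xi_tm_t)/\xi_t>0&\text{if }\zeta_t>\xi_tm_t,\\
-h(-\xi_tm_t)/\xi_t=m_t-g(-\xi_tm_t)/\xi_t<0&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{Failure}

\begin{thm}[Exact Regret of the Straightforward Policy]\label{thm:st}
For $d=1$, the straightforward policy satisfies
\[
\E[\Reg(T)]=(1+o(1))\,\frac{T}{6\sqrt2\,\pi^2(\log T)^{3/2}}.
\]
\end{thm}

The point $y_t$ comes close to $m_t$ only when the context is large, and the largest of $t$ contexts is about $\sqrt{2\log t}$. Since $g(y)\approx1/y$ for large $y$, a large context helps more when $|m_t|$ is large. The hardest states are therefore those near zero. Two lemmas make this precise. In both, we run the policy for all states on the same draws and write $I_t(\theta)$, $w_t(\theta)$, and so on.

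\begin{lem}[Width of the Interval]\label{lem:width}
For all large $t$ and all $\theta$, with $L=\log t$,
\[
w_t(\theta)^2\le\frac{C}{L(1+|\theta|\sqrt L)^2}+U_t(\theta),\qquad\text{where }U_t(\theta)\ge0\text{ and }\E[U_t(\theta)]\le1/t.
\]
\end{lem}

\begin{lem}[Interval around Zero]\label{lem:zero}
Almost surely, $u_t(0)\sqrt{\pi\log t}\to1$ and $l_t(0)\sqrt{\pi\log t}\to-1$.
\end{lem}

By Lemma~\ref{lem:zero}, states with $|\theta|<1/\sqrt{\pi\log t}$ are pooled and estimated to be about zero. Each loses about $\phi(0)\theta^2/2$ per round, and integrating gives the constant in Theorem~\ref{thm:st}. Slightly larger states were split off earlier in very thin slices, and Lemma~\ref{lem:width} controls the rest.

\section{Three or More Messages}\label{sec:K}

\subsection{Policy}

Let $K\ge3$ and let $d$ be arbitrary. Given $x_t$, the cutoff has posterior mean $\hat v_t:=-x_t\cdot m_t$ and standard deviation $S_t:=(x_t^\top\Sigma_tx_t)^{1/2}$. The \emph{graded policy} places $K-1$ thresholds at
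\[
\hat v_t+S_t\,\psi(2j/K-1),\quad j=1,\dots,K-1,\qquad\text{where }\psi(u):=\frac{u}{16(1-|u|)},
\]
and reports which of the $K$ resulting intervals contains $z_t$. For $K=3$, it is a version of the ternary policy whose middle band adapts to the context.

\subsection{Success of the Graded Policy}

\begin{thm}[Optimal Regret with Three or More Messages]\label{thm:K}
For all $K\ge3$, $d\ge1$ and $T\ge1$,
\[
c\,\frac{\min\{d,T\}}{K^2}\le R^*_{K,d}(T)\le C\,\frac{\min\{d,T\}}{K^2}.
\]
The graded policy attains the upper bound.
\end{thm}

The theorem rests on two lemmas.

\begin{lem}[Lower Bound on Regret per Round]\label{lem:floor}
Every policy with $K\ge2$ messages satisfies $\rho_t\ge cD_t^2/K^2$. Moreover, $D_t^2\ge e^{-s_t}/3$ and $D_t^2\ge4^{-d-2}w_t^2$.
\end{lem}

\begin{lem}[One Round of the Graded Policy]\label{lem:graded}
The graded policy satisfies $\rho_t\le CD_t^2/K^2$ and $\E[D_{t+1}\mid\F_t]\le D_t-cD_t^2/d$.
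\end{lem}

A central message is sent with probability of order $D_t$, and the response removes a fraction of order $1/d$ of the posterior variance. Regret and progress are thus both proportional to $D_t^2$, and the sum telescopes. Conversely, a user reveals at most one bit, so $D_t$ stays large for $d$ rounds. Lemma~\ref{lem:floor} turns this into regret.

\section{Optimal Binary Policies}\label{sec:bin}

\subsection{The Price of a Question}

For $y\ge0$, let $\tau(y):=h^{-1}(y)$, with $\tau(0)=-\infty$, and put $P(y):=\bP(\tau(y))$. The \emph{test signal} with target $\hat v\ge0$ sends a \emph{test message} if $z>\tau(\hat v)$ and the other message otherwise. For $\hat v<0$, it sends the test message if $z<-\tau(|\hat v|)$. The test message has probability $P(|\hat v|)$ and posterior mean $\hat v$. The response to it therefore reveals whether the cutoff is below $\hat v$. This is the exploration signal of \citet{KN}.

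A user whose cutoff is close to $\hat v$ gains almost nothing from this signal, and his regret is about $V(|\hat v|)$. The regret per answer is then $\kappa(|\hat v|)$, where
\[
\kappa(y):=V(y)/P(y).
\]
This price decreases from $\kappa(0)=1/\sqrt{2\pi}$, and $\kappa(y)\sim1/(ey)$ as $y\to\infty$.

Suppose that $d=1$ and that the estimation error is $e^{-s/2}$. Straightforward advice then costs about $e^{-s}$ per round, so the recommender can wait nearly $e^s$ rounds for an answer. If she tests only when $|x_t|\approx X$, an answer arrives with probability about $e^{-X^2(1+\theta^2)/2}$. She can thus afford $X^2=2s/(1+\theta^2)$. Each answer raises $s$ by $2\log2$, and learning should continue until $s=\log T$. This suggests the total cost $F(\theta,\log T)$, where
\[
\sigma(\theta):=\frac{\|\theta\|}{\sqrt{1+\|\theta\|^2}},\qquad f(\theta,s):=\kappa\bigl(\sigma(\theta)\sqrt{2s}\bigr),\qquad F(\theta,L):=\frac1{2\log2}\int_0^Lf(\theta,s)\,ds.
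\]

\subsection{Waiting Policy}

A \emph{search} is specified by a center $m\in\R^d$, a level $s\ge0$, and a set $\mathcal C$ of unit vectors. Put
\[
\bar s:=(s-2\log(1+s))^+,\qquad X:=\sqrt{2\bar s/(1+\|m\|^2)}.
\]
If $X\le\|x_t\|\le X+1$ and $x_t/\|x_t\|\in\mathcal C$, the recommender uses the test signal with target $-x_t\cdot m$. Otherwise, she announces the sign of $x_t\cdot m+z_t$. The search ends when a test message is sent, and she then learns the sign of $x_t\cdot(\theta-m)$.

For $d=1$, the \emph{waiting policy} runs in stages $n=0,1,\dots$, starting from the interval $[-1,1]$. Stage $n$ is a search centered at the midpoint of the current interval, with level $2n\log2$ and $\mathcal C=\{-1,1\}$. The answer selects the half that becomes the next interval. The policy ignores all other responses and does not use $T$.

\subsection{Regret Rate}

\begin{thm}[Optimal Binary Regret]\label{thm:bin}
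\
\begin{enumerate}
\item[(a)] For $d=1$, there is an absolute constant $C_0\in\R$ such that
\[
R^*_{2,1}(T)=\frac{\sqrt{\log T}\,(\log\log T+C_0)}{2\sqrt2\,e\log2}+O\bigl((\log\log T)^2\bigr).
\]
\item[(b)] For $d=1$, the minimax regret over binary policies is
\[
\inf_{\text{policy}}\ \sup_\theta\ \E[\Reg(T)\mid\theta]=\frac{\log T}{2\sqrt{2\pi}\log2}+O\bigl((\log\log T)^2\bigr).
\]
\item[(c)] For fixed $d\ge2$,
\[
R^*_{2,d}(T)=(1+o(1))\,\frac{d\;\E[1/\sigma(\theta)]}{\sqrt2\,e\log2}\,\sqrt{\log T}.
\]
\end{enumerate}
The waiting policy attains both (a) and (b).
\end{thm}

A fixed state $\theta\ne0$ costs order $\sqrt{\log T}/\|\theta\|$. At $\theta=0$, no context makes the decision obvious, and the cost is of order $\log T$. The factor $\log\log T$ in (a) arises because $1/\|\theta\|$ fails to be integrable only in dimension one. Parts (a) and (b) follow from a stronger statement: the waiting policy is optimal on every interval of states that is not extremely short.

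\begin{thm}[Local Optimality]\label{thm:local}
Let $d=1$ and $T\ge16$. For every $\theta$, the waiting policy satisfies
\[
\E[\Reg(T)\mid\theta]\le F(\theta,\log T)+C(\log\log T)^2.
\]
For every binary policy and every interval $I\subseteq[-1,1]$ of length $|I|>0$,
\[
\E[\Reg(T)\mid\theta\in I]\ge\E[F(\theta,\log T)\mid\theta\in I]-\log(2/|I|)-C(\log\log T)^2.
\]
\end{thm}

The next two lemmas give the price of an answer from above and from below. Let $\eta(s):=\log(s+e)/(s+e)$, which is decreasing for $s\ge0$.

\begin{lem}[Upper Bound on the Price]\label{lem:search}
Fix $\theta$ and consider a search with $\|\theta-m\|\le Me^{-s/2}$. Suppose that $\mathcal C$ has normalized spherical measure at least $1/M$, and that $|\be\cdot\theta|\ge\chi\|\theta\|$ for all $\be\in\mathcal C$, where $\chi\in[0,1]$. The expected total regret of the search is at most
\[
\kappa\bigl(\chi\sigma(\theta)\sqrt{2s}\bigr)+C\eta(s),
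\]
where $C$ depends only on $d$ and $M$. If $d=1$, the search ends in any given round with probability at most $(1+s)^2e^{-s}$.
\end{lem}

Call round $t$ \emph{informative} if $Z_t$ lies in $J_t:=\{-x_t\cdot\theta':\theta'\in I_t\}$. In other rounds, the choice is predictable and $I_{t+1}=I_t$. Let $q_t$ be the probability of an informative round given $\F_t$.

\begin{lem}[Lower Bound on the Price]\label{lem:price}
Let $\tilde s_t:=2\log(2/w_t)$ and $f_t:=\sup_{\theta'\in I_t}f(\theta',\tilde s_t)$. Every binary policy satisfies
\[
\rho_t\ge q_t\max\{cf_t,\ f_t-C\eta(\tilde s_t)\},
\]
where $c$ and $C$ depend only on $d$.
\end{lem}

An informative round yields at most one bit. Lemma~\ref{lem:price} therefore lets us charge the growth of $F(\theta,s_t)$ to regret, up to a small correction. By Lemma~\ref{lem:floor}, a policy with small regret must push $s_t$ almost to $\log T$. Together, these facts give the lower bounds.

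\section{Concluding Remarks}\label{sec:end}

In every dimension, three messages are necessary and sufficient for bounded regret. The nearly linear regret of the straightforward policy is mostly a defect of that policy: the unavoidable cost of a binary message space is about $\sqrt{\log T}$. Attaining this rate requires knowing the distributions and withholding useful advice from selected users, so a third message remains the simpler remedy.

The binary rates are asymptotic and use the Gaussian tails of the model. We have not determined the best constants in Theorem~\ref{thm:K} or the regret of the straightforward policy for $d\ge2$.

\begin{thebibliography}{99}\small
\bibitem[Alanqary et~al.(2026)]{ABWB} Alanqary, A., Z. Baba, M. Wu, and A. M. Bayen (2026): ``Learning to Recommend in Unknown Games,'' arXiv:2602.16998.
\bibitem[Dewasurendra(2026)]{Dew} Dewasurendra, P. (2026): ``Multiscale Reward Hedging from Correct Demonstrations,'' arXiv:2608.06825.
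\bibitem[Feng et~al.(2022)]{FTX} Feng, Y., W. Tang, and H. Xu (2022): ``No-Regret Bayesian Recommendation to Homogeneous Users,'' arXiv:2202.06135.
\bibitem[Gollapudi et~al.(2021)]{GGK} Gollapudi, S., G. Guruganesh, K. Kollias, P. Manurangsi, R. Paes Leme, and J. Schneider (2021): ``Contextual Recommendations and Low-Regret Cutting-Plane Algorithms,'' arXiv:2106.04819.
\bibitem[Gray and Neuhoff(1998)]{GN} Gray, R. M., and D. L. Neuhoff (1998): ``Quantization,'' \emph{IEEE Transactions on Information Theory}, 44, 2325--2383.
\bibitem[Kamenica and Gentzkow(2011)]{KG} Kamenica, E., and M. Gentzkow (2011): ``Bayesian Persuasion,'' \emph{American Economic Review}, 101, 2590--2615.
\bibitem[Komiyama and Noda(2021)]{KN} Komiyama, J., and S. Noda (2021): ``Deviation-Based Learning: Training Recommender Systems Using Informed User Choice,'' arXiv:2109.09816.
\bibitem[Li and Lin(2024)]{LL} Li, C., and T. Lin (2024): ``Information Design with Unknown Prior,'' arXiv:2410.05533.
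\bibitem[Lov\'asz and Vempala(2007)]{LV} Lov\'asz, L., and S. Vempala (2007): ``The Geometry of Logconcave Functions and Sampling Algorithms,'' \emph{Random Structures \& Algorithms}, 30, 307--358.
\bibitem[Pan et~al.(2026)]{PZTC} Pan, Y., S. Zhao, M. Tambe, and Y. Chen (2026): ``Learning to Persuade a Biased Receiver,'' arXiv:2605.15331.
\bibitem[Russo and Van Roy(2016)]{RVR} Russo, D., and B. Van Roy (2016): ``An Information-Theoretic Analysis of Thompson Sampling,'' \emph{Journal of Machine Learning Research}, 17(68), 1--30.
\bibitem[Sakaue(2026)]{Sak} Sakaue, S. (2026): ``Tight Regret Bound for Online Inverse Linear Optimization via Multiscale Matrix Weights,'' arXiv:2609.26978.
\bibitem[Wu et~al.(2018)]{WGL} Wu, H., X. Guo, and X. Liu (2018): ``Adaptive Exploration-Exploitation Tradeoff for Opportunistic Bandits,'' \emph{Proceedings of ICML}.
\end{thebibliography}

\appendix
\part*{Appendix}

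\section{Proofs}

\subsection{Preliminaries}

We use the following standard facts about the normal distribution. The function $h$ maps $\R$ increasingly onto $(0,\infty)$, and $h'=hg\in(0,1)$. Hence $g$ is positive, decreasing and $1$-Lipschitz, with $g(0)=\sqrt{2/\pi}$. For $y>0$,
\[
g(y)\le\min\{1,1/y\},\qquad g(y)=1/y+O(y^{-3}),\qquad \frac{\phi(y)}{1+y}\le\bP(y)\le\tfrac12e^{-y^2/2}.
\]
Also $V'=-\bP$ and $V''=\phi$.

If a signal $\mu$ has message probabilities $p_a$ and posterior means $Z_a$, the expected regret of a user with cutoff $v$ is
\[
\ell_\mu(v)=V(v)-\sum_ap_a(Z_a-v)^+\ge0.
\]
Regret is unchanged if we negate $z$ and $v$ and swap the arms.

\begin{lem}[Regret of a Signal]\label{lem:sig}
\
\begin{enumerate}
\item[(a)] $\ell_\mu(v)\le V(|v|)$.
\item[(b)] If the message reveals whether $z>k$, then $\ell_\mu(v)\le\int_k^v(v-z)\phi(z)\,dz\le\phi(0)(v-k)^2/2$. The first bound is an equality if the user chooses arm $1$ exactly when $z>k$.
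\item[(c)] If $\mu$ has $K$ messages and $J\subseteq[-M,M]$ is an interval, then $\int_J\ell_\mu\ge\phi(M)|J|^3/(24(K+1)^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
The bounds in (a) and (b) are the regrets of two strategies available to the user: ignoring the message, and choosing arm $1$ exactly when $z>k$. For (c), the points $Z_a$ split $J$ into at most $K+1$ pieces. On each, $\ell_\mu\ge0$ and $\ell_\mu''\ge\phi(M)$. Taylor expansion at the midpoint shows that a piece of length $\lambda$ contributes at least $\phi(M)\lambda^3/24$. Sum over the pieces and use the convexity of $\lambda^3$.
\end{proof}

\begin{lem}[Properties of the Price]\label{lem:kappa}
\
\begin{enumerate}
\item[(a)] A message with posterior mean $\pm y$, $y\ge0$, has probability at most $P(y)$. Moreover, $\bP(y)\le P(y)\le e^{-y^2/2}$.
\item[(b)] $\kappa$ is decreasing and $1$-Lipschitz. For $y>0$, we have $y|\kappa'(y)|\le C$ and $|\kappa(y)-1/(ey)|\le C/y^2$.
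\end{enumerate}
\end{lem}

\begin{proof}
(a) Among events of a given probability, an upper tail has the largest conditional mean. This proves the first claim. Since $\tau(y)<y$, we have $P(y)\ge\bP(y)$. Jensen's inequality on the event $\{z>\tau(y)\}$ gives $P(y)e^{y^2}\le\E[e^{yz}]=e^{y^2/2}$.

(b) Write $\tau=\tau(y)$, so that $y-\tau=g(\tau)$. We have $P'/P=-h(\tau)/h'(\tau)=-1/g(\tau)$ and $V'/V=-1/g(y)$. Therefore
\[
\kappa'(y)=-\frac{\bP(y)}{P(y)}\cdot\frac{g(\tau)-g(y)}{y-\tau}\in(-1,0).
\]
As $y\to\infty$, we have $\tau=y-O(1/y)$ and $-g'=1-hg=O(y^{-2})$ on $[\tau,y]$. Hence $\kappa'(y)=O(y^{-2})$. Finally, $\kappa(y)=g(y)\exp(-\int_\tau^yh)$, and $\int_\tau^yh=g(\tau)(\tau+O(1/\tau))=1+O(y^{-2})$. So $\kappa(y)=1/(ey)+O(y^{-3})$. The bounds for small $y$ are immediate.
\end{proof}

Since $\sigma\le1/\sqrt2$, part (b) gives
\begin{equation}\label{eq:flow}
f(\theta,s)\ge\kappa(\sqrt s)\ge c/\sqrt{1+s}.
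\end{equation}
In particular, $\eta(s)/f(\theta,s)\to0$ as $s\to\infty$, uniformly in $\theta$.

Let $H$ be the binary entropy in bits. If the choice in round $t$ splits $I_t$ into volume fractions $\alpha$ and $1-\alpha$, then, conditional on everything observed before that choice,
\begin{equation}\label{eq:bit}
\E[s_{t+1}-s_t]=\frac{2\log2}{d}H(\alpha)\le\frac{2\log2}{d}.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:width}}

Put $X=\sqrt L/2$, and take $\sgn(0)=1$. Call a round $j<t$ \emph{active} if $X\le\xi_j\le X+1$ and $\sgn(m_j)\zeta_j>X+1$. The number $N$ of active rounds is binomial with $t-1$ trials and success probability $p=t^{-1/4+o(1)}$. By \eqref{eq:cut}, an active round has
\[
|y_j-m_j|=g(\xi_j|m_j|)/\xi_j\le\min\{1/X,\ 1/(X^2|m_j|)\}.
\]
Let $W=4/X$ if $|\theta|\le4/X$, and $W=8/(X^2|\theta|)$ otherwise.

Suppose that $w_j>W$ in an active round. We claim that $|y_j-m_j|\le w_j/4$. This is clear if $w_j\ge4/X$. Otherwise $|\theta|>4/X$, so $|m_j|\ge|\theta|/2$ and $|y_j-m_j|\le W/4$. Hence $w_{j+1}\le3w_j/4$, and
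\[
w_t^2\le W^2+4(9/16)^N.
\]
The first term has the required size. The second has mean $4(1-7p/16)^{t-1}\le1/t$ for large $t$. \qed

\subsection{Proof of Lemma~\ref{lem:zero}}

Take $\theta=0$. By \eqref{eq:cut}, $l_t<0<u_t$ for all $t$. Put $\Delta_t=w_t/2$, $\delta_t=|m_t|/\Delta_t<1$ and $\gamma=g(0)$. The sequence $\Delta_t$ is nonincreasing, so Lemma~\ref{lem:width} gives $\Delta_t\to0$ almost surely. If $|y_t-m_t|<\Delta_t$, we say that round $t$ \emph{cuts}, and then
\begin{equation}\label{eq:half}
\Delta_{t+1}=(\Delta_t+|y_t-m_t|)/2.
\end{equation}
In other rounds the interval is unchanged.

\paragraph*{Step 1: extreme contexts occur finitely often.}
Fix $\eps\in(0,1/10)$. Let $\beta=(1+\eps)\gamma$ if $\delta_t<\eps$, and $\beta=\gamma$ otherwise. Call round $t$ \emph{extreme} if $\xi_t\Delta_t>\beta$.

In each of the two cases there are $\beta'\in(0,\beta)$ and $\nu>0$, depending only on $\eps$ and the case, such that $g(\beta'\delta_t)\le(1-\nu)\beta'$. In the first case, take $\beta'=(1+\eps/2)\gamma$. In the second, use $g(\gamma\eps)<\gamma$ and continuity.

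If $\beta'\le\xi_t\Delta_t\le\beta$ and $\sgn(m_t)\zeta_t>1$, then $|y_t-m_t|\le(1-\nu)\Delta_t$, because $\xi_t|m_t|\le\beta<1$. By \eqref{eq:half},
\[
\E[\Delta_t-\Delta_{t+1}\mid\F_t]\ge c_\eps\Delta_t\bigl(\bP(\beta'/\Delta_t)-\bP(\beta/\Delta_t)\bigr)\ge c_\eps\,\frac{\beta^2-\beta'^2}{2\Delta_t}\,\bP(\beta/\Delta_t).
\]
The last step uses $\bP(a)/\bP(b)=\exp\int_a^bh\ge1+(b^2-a^2)/2$ for $0<a<b$. Since $\Delta_t\le1$, the right side is at least a constant times the conditional probability of an extreme round. Summing over $t$ shows that the expected number of extreme rounds is finite.

\paragraph*{Step 2: $\delta_t\to0$.}
Let $Q_t=(1+\delta_t)/(1-\delta_t)$ be the ratio of the larger to the smaller of $u_t$ and $|l_t|$. Put $Q^\eps=(1+\eps)/(1-2\eps)$. Consider a round that is not extreme, and assume $m_t\ge0$ by symmetry.

A cut from above gives $u_{t+1}\ge\gamma/\xi_t\ge\Delta_t/(1+\eps)\ge|l_t|/(1+\eps)$. So either $u_{t+1}$ remains the longer side and the ratio falls, or $Q_{t+1}\le1+\eps$.

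If $y_t<0$, then $|y_t|\ge\gamma/\xi_t-m_t$. When $\delta_t\ge\eps$, this is at least $\Delta_t-m_t=|l_t|$, so there is no cut. When $\delta_t<\eps$, it is at least $(1-2\eps)\Delta_t$, so $Q_{t+1}\le Q^\eps$.

After the last extreme round, therefore, $Q_{t+1}\le\max\{Q_t,Q^\eps\}$. If $Q_t>Q^\eps$ held for all large $t$, then $\delta_t\ge\eps$, and the shorter side would never again be cut. This contradicts $\Delta_t\to0$. So $\limsup Q_t\le Q^\eps$. Letting $\eps\downarrow0$ gives $\delta_t\to0$ almost surely.

\paragraph*{Step 3: the scale.}
Since $g$ is $1$-Lipschitz, Step 2 gives $|y_j-m_j|=\gamma/\xi_j+o(\Delta_j)$. By \eqref{eq:half}, a cut in round $j$ thus leaves $\Delta_{j+1}\ge(1-o(1))\gamma/\xi_j$. There are infinitely many cuts, and $\max_{j\le t}\xi_j\le(1+o(1))\sqrt{2\log t}$ almost surely. Hence $\liminf\Delta_t\sqrt{2\log t}\ge\gamma$.

For the converse, fix $\eps\in(0,1)$. The number of $j\in[t/2,t)$ with $\xi_j\ge\sqrt{2\log t}/(1+\eps)$ is binomial, with mean at least a positive power of $t$. By the Chernoff bound and the Borel--Cantelli lemma, it almost surely exceeds $\log t$ for all large $t$. Suppose that $\Delta_t\ge(1+3\eps)\gamma/\sqrt{2\log t}$ for a large $t$. Each of these rounds then has
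\[
|y_j-m_j|\le\Bigl(\frac{1+\eps}{1+3\eps}+o(1)\Bigr)\Delta_j,
\]
so it shrinks $\Delta_j$ by a fixed factor. This gives $\Delta_t\le t^{-c_\eps}$, a contradiction. Therefore $\Delta_t\sim\gamma/\sqrt{2\log t}=1/\sqrt{\pi\log t}$, and Step 2 completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:st}}

Let $\varrho_t(\theta)$ be the expected regret in round $t$ given $\theta$ and the past. By Lemma~\ref{lem:sig}(b), $\varrho_t(\theta)\le\phi(0)(\theta-m_t)^2/2$. If $\theta$ and $m_t$ tend to zero, then $|Z_t|\to g(0)$ uniformly over bounded contexts, so users with such contexts eventually obey. The equality case of the same lemma then gives $\varrho_t(\theta)=(1+o(1))\phi(0)(\theta-m_t)^2/2$.

Fix $\omega\in\R$, and put $L=\log t$ and $\theta=\omega/\sqrt L$. If $|\omega|<\pi^{-1/2}$, Lemma~\ref{lem:zero} shows that almost surely $I_t(\theta)=I_t(0)$ for large $t$, and that $\sqrt Lm_t\to0$. So $L\varrho_t(\theta)\to\phi(0)\omega^2/2$.

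If $\omega>\pi^{-1/2}$, then almost surely $\theta>u_t(0)$ for large $t$. Let $j<t$ be the round with $u_{j+1}(0)<\theta\le u_j(0)$. Then $I_t(\theta)\subseteq[u_{j+1}(0),u_j(0)]$, and $j\to\infty$ because $\theta\to0$. By Lemma~\ref{lem:zero},
\[
w_t(\theta)\le\theta\bigl(u_j(0)/u_{j+1}(0)-1\bigr)=o(\theta).
\]
So $L\varrho_t(\theta)\to0$. The case $\omega<-\pi^{-1/2}$ is symmetric.

By Lemma~\ref{lem:width}, $L\varrho_t(\theta)\le C(1+|\omega|)^{-2}+LU_t(\theta)$. The last term contributes $O(L^{3/2}/t)$ to the integral below, and dominated convergence applies to the rest. Thus
\[
L^{3/2}\,\E[\reg(t)]=\frac12\int_{-\sqrt L}^{\sqrt L}\E\bigl[L\varrho_t(\omega/\sqrt L)\bigr]\,d\omega\ \longrightarrow\ \frac12\int_{-\pi^{-1/2}}^{\pi^{-1/2}}\frac{\phi(0)\omega^2}{2}\,d\omega=\frac1{6\sqrt2\,\pi^2}.
\]
Summing over $t\le T$ proves the theorem. \qed

\subsection{Proof of Lemma~\ref{lem:floor}}

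Condition on $\F_t$ and drop the index $t$. Given $x$, the variable $Y=(v-\hat v)/S$ has mean $0$ and variance $1$. Its density is log-concave, since it is a marginal of the uniform law on a convex set. Any such density is at most $1$, and $\Prob[|Y|>u]\le e^{1-u}$ for $u>1$ \citep[Section~5]{LV}.

Call $x$ \emph{typical} if
\[
D/\sqrt2\le S\le10D,\qquad|\hat v|\le10,\qquad\|x\|^2\le100d.
\]
We have $\E[S^2]=D^2$ and $\E[S^4]\le3D^4$, so the Paley--Zygmund inequality gives $\Prob[S^2\ge D^2/2]\ge1/12$. By Markov's inequality, each of the other three bounds fails with probability at most $1/100$. So $x$ is typical with probability at least $1/20$.

Consider the points of $[-2,2]$ where the density of $Y$ is at least $1/16$. They form an interval, by log-concavity. Its mass is at least $3/4-1/4$ by Chebyshev's inequality, so its length is at least $1/2$. For typical $x$, the density of $v$ is therefore at least $1/(16S)$ on an interval of length $S/2$ inside $[-30,30]$. Lemma~\ref{lem:sig}(c) gives $\E[\ell_\mu(v)\mid x,\mu]\ge cS^2/K^2$ for every signal $\mu$. This proves the first claim.

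Among sets of a given volume, a ball has the least second moment. So $D^2\ge e^{-s}d/(d+2)\ge e^{-s}/3$. Finally, the closure of $I$ has a point at distance at least $w/2$ from $m$. Shrinking $I$ by the factor $1/4$ toward that point gives a set of mass $4^{-d}$ at distance at least $w/4$ from $m$. Hence $D^2\ge4^{-d-2}w^2$. \qed

\subsection{Proof of Lemma~\ref{lem:graded}}

We keep the notation of the previous proof. Suppose that $Y=\psi(u)$ with $u\ge0$; the other sign is symmetric. Some grid point $2j/K-1$ lies in $(u-2/K,u]$. On that interval, $16\psi'\le\max\{9,(1+16Y)^2\}$. So $v$ is within $CS(1+|Y|)^2/K$ of a threshold. Lemma~\ref{lem:sig}(b) and the tail bound for $Y$ give $\rho_t\le C\,\E[S^2]/K^2=CD^2/K^2$.

For every $K\ge3$, the grid is symmetric and has a point in $[1/3,2/3]$. Also $\psi(1/3)=1/32$ and $\psi(2/3)=1/8$. Hence, if $|z-\hat v|<S/32$, the number $y=(Z-\hat v)/S$ satisfies $|y|\le1/8$. For typical $x$, this event has probability at least $cS\ge cD$.

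Fix such $x$ and $z$. The choice is $b=\sgn(y-Y)$. Since the density of $Y$ is at most $1$,
\[
-\E[Yb]\ge\E|Y-y|-|y|\ge\tfrac14-\tfrac18.
\]
By the Cauchy--Schwarz inequality, $\E[\E[Y\mid b]^2]\ge1/64$. Since $\E[Y\mid b]=-x\cdot(m_{t+1}-m_t)/S$, it follows that
\[
\E\bigl[\|m_{t+1}-m_t\|^2\mid\F_t,x,z\bigr]\ge\frac{S^2}{64\|x\|^2}\ge\frac{cD^2}{d}.
\]
The law of total variance now gives $\E[D_{t+1}^2\mid\F_t]\le D_t^2-cD_t^3/d$. Jensen's inequality and $\sqrt{1-a}\le1-a/2$ finish the proof. \qed

\subsection{Proof of Theorem~\ref{thm:K}}

Under the graded policy, Lemma~\ref{lem:graded} gives $\sum_t\E[D_t^2]\le CdD_1\le Cd$. Also $\sum_{t\le T}D_t^2\le T$. The bound on $\rho_t$ in that lemma yields the upper bound.

Under any policy, \eqref{eq:bit} gives $\E[s_t]\le2\log2$ for $t\le d$. By Lemma~\ref{lem:floor} and Jensen's inequality, $\E[D_t^2]\ge1/12$ and $\E[\rho_t]\ge c/K^2$ in these rounds. \qed

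\subsection{Proof of Lemma~\ref{lem:search}}

Let $\hat v=-x\cdot m$, $y=|\hat v|$ and $\lambda=M\|x\|e^{-s/2}$, so that $|v-\hat v|\le\lambda$. A round without a test has regret at most $\lambda^2$, by Lemma~\ref{lem:sig}(b). A round with a test has regret at most
\[
V(|v|)\le V(y-\lambda)\le V(y)+\lambda\bP(y)+\lambda^2\le P(y)(\kappa(y)+\lambda)+\lambda^2.
\]
In such a round, $\kappa(y)\le\kappa(|v|)+\lambda\le\kappa(\chi X\|\theta\|)+\lambda$.

The rounds of the search are i.i.d. Let $p$ be the probability that a round ends it. By Wald's identity, the expected total regret is at most
\begin{equation}\label{eq:wald}
\kappa(\chi X\|\theta\|)+2M(X+1)e^{-s/2}+dM^2e^{-s}/p.
\end{equation}
Using $P\ge\bP$ and $\|m\|\le1+M$,
\[
p\ge c\int_X^{X+1/(1+X)}r^{d-1}e^{-r^2/2}\,\bP(r\|m\|)\,dr\ge\frac{c\,e^{-X^2(1+\|m\|^2)/2}}{(1+X)^2}=\frac{c\,e^{-\bar s}}{(1+X)^2}\ge c(1+s)e^{-s}.
\]
The last step uses $X^2\le2s$ and $e^{-\bar s}\ge c(1+s)^2e^{-s}$. So the last two terms of \eqref{eq:wald} are $O(\eta(s))$.

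As $s\to\infty$, we have $X\|\theta\|=\sigma(\theta)\sqrt{2s}\,(1+O(\eta(s)))$. Since $y|\kappa'(y)|\le C$, the first term of \eqref{eq:wald} is $\kappa(\chi\sigma(\theta)\sqrt{2s})+O(\eta(s))$. For bounded $s$, this estimate is trivial.

Finally, for $d=1$, Lemma~\ref{lem:kappa}(a) gives $p\le2\bP(X)e^{-X^2m^2/2}\le e^{-\bar s}\le(1+s)^2e^{-s}$. \qed

\subsection{Proof of Lemma~\ref{lem:price}}

\paragraph*{Step 1: a fixed context.}
Let $\mu$ be a binary signal and $J$ an interval of length $\lambda$. Let $q$ be the probability that the posterior mean lies in $J$. We claim that
\begin{equation}\label{eq:one}
\ell_\mu(v)\ge q\,(\kappa(|v'|)-2\lambda)\qquad\text{for all }v,v'\in J.
\end{equation}
Write the two means as $Z_-\le0\le Z_+$; if one message is never sent, take both to be zero. There is nothing to prove if neither lies in $J$. If both do, then $0\in J$, and
\[
\ell_\mu(v)\ge V(0)-v^+-(Z_+-v)^+\ge\kappa(0)-\lambda.
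\]
Otherwise, by symmetry, assume that only $y:=Z_+$ lies in $J$. Then $Z_-<v$. By the convexity of $V$ and Lemma~\ref{lem:kappa}(a),
\[
\ell_\mu(v)=V(v)-q(y-v)^+\ge V(y)-\bP(y)(v-y)^+-q(y-v)^+\ge P(y)(\kappa(y)-\lambda).
\]
Since $\ell_\mu\ge0$ and $q\le P(y)$, we get $\ell_\mu(v)\ge q(\kappa(y)-\lambda)$. As $\kappa$ is decreasing and $1$-Lipschitz, \eqref{eq:one} follows in both cases.

\paragraph*{Step 2: averaging over contexts.}
Write $s=\tilde s_t$, $m=m_t$ and $w=w_t=2e^{-s/2}$. Constants may depend on $d$. Lemma~\ref{lem:floor} gives $\rho_t\ge ce^{-s}$. Since $q_t,f_t\le1$, this proves the lemma for bounded $s$. So assume that $s$ is large.

Put $X^2=2(s+\log s)/(1+\|m\|^2)$ and $\xi=|x_t\cdot m|/\|m\|$, using any fixed direction if $m=0$. Call the context \emph{ordinary} if $\xi\le X$ and $\|x_t\|\le s$. Split $q_t=q'+q''$ according to whether the context is ordinary or not.

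When $\|x_t\|\le s$, the interval $J_t$ contains $-x_t\cdot m$ and has length at most $sw$. So \eqref{eq:one} gives
\[
\rho_t\ge q'k,\qquad\text{where }k:=\kappa(X\|m\|)-2sw\le1.
\]
For such $x_t$, every $Z\in J_t$ also satisfies $Z^2\ge\xi^2\|m\|^2-2s^2w$, and $s^2w$ is bounded. By Lemma~\ref{lem:kappa}(a),
\[
q''\le\Prob[\|x_t\|>s]+C\,\Prob[\xi>X]\,e^{-X^2\|m\|^2/2}\le Ce^{-s}/s\le C\rho_t/s.
\]
Hence $q_tk\le(1+C/s)\rho_t$, and so $\rho_t\ge q_t(k-C/s)$.

Now $X\|m\|=\sigma(m)\sqrt{2(s+\log s)}$. Lemma~\ref{lem:kappa}(b) gives $\kappa(X\|m\|)\ge f(m,s)-C\eta(s)$. Since $\sigma$ and $\kappa$ are $1$-Lipschitz, $f(m,s)\ge f_t-w\sqrt{2s}$. Thus $\rho_t\ge q_t(f_t-C\eta(s))$. By \eqref{eq:flow}, this is also at least $q_tf_t/2$ for large $s$. \qed

\subsection{Proof of Theorem~\ref{thm:local}}

Put $L=\log T$.

\paragraph*{Upper bound.}
Stage $n$ has level $s^{(n)}=2n\log2$, and its center satisfies $|\theta-m|\le2^{-n}=e^{-s^{(n)}/2}$. Lemma~\ref{lem:search} applies with $M=\chi=1$. Regret is nonnegative, so we may charge in full every stage that begins by round $T$. Since $f(\theta,\cdot)$ and $\eta$ are nonincreasing, the stages with $s^{(n)}\le L$ cost at most
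\[
\sum_{n:\,s^{(n)}\le L}\bigl(f(\theta,s^{(n)})+C\eta(s^{(n)})\bigr)\le F(\theta,L)+C\log^2L.
\]
If $s^{(n)}=L+j$ with $j>0$, stage $n$ ends by round $T$ with probability at most $(1+L)^2(1+j)^2e^{-j}$. So the expected number of further stages that begin is $O(\log L)$. Each costs $O(1)$.

\paragraph*{Lower bound.}
Let $\theta$ be uniform on $I$, so that $I_1=I$ and $s_1=2\log(2/|I|)$. Lemmas~\ref{lem:floor} and~\ref{lem:price} still apply, since their proofs use only that the posterior is uniform on a convex subset of $\B$. Here $\tilde s_t=s_t$. Let $c_1$ and $C_1$ be the constants of Lemma~\ref{lem:price}. For a large constant $A$, define
\[
G(\theta,s):=\frac1{2\log2}\int_0^s\bigl(f(\theta,u)-A\eta(u)\bigr)\,du.
\]
We claim that
\begin{equation}\label{eq:drift}
\E[G(\theta,s_{t+1})-G(\theta,s_t)\mid\F_t]\le\rho_t.
\end{equation}
Condition on an informative round that splits $I_t$ into fractions $\alpha\le1/2$ and $1-\alpha$. Whatever the choice, $s_{t+1}-s_t\ge2\log(1/(1-\alpha))$. Since $f(\theta,u)\le f_t$ for $u\ge s_t$, \eqref{eq:bit} bounds the expected increment of $G$ by
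\[
H(\alpha)f_t-\frac A{2\log2}\int_{s_t}^{s_t+2\log(1/(1-\alpha))}\eta(u)\,du.
\]
If $H(\alpha)\le c_1$, this is at most $c_1f_t$. Otherwise $\alpha$ is bounded away from zero, and the integral is at least $c\,\eta(s_t)$. The expression is then at most $f_t-C_1\eta(s_t)$, provided that $A$ is large. Lemma~\ref{lem:price} now yields \eqref{eq:drift}.

Let $R$ be the expected regret. Summing \eqref{eq:drift} gives
\[
R\ge\E[G(\theta,s_{T+1})]-\E[G(\theta,s_1)]\ge\E[G(\theta,s_{T+1})]-\log(2/|I|),
\]
where we used $f\le\phi(0)<\log2$. By \eqref{eq:flow}, the integrand of $G$ is positive once $u$ exceeds a constant. Also $\int_0^L\eta\le C\log^2L$. Hence, for all $s\ge0$,
\[
G(\theta,s)\ge F(\theta,L)-(L-s)^+-C\log^2L.
\]
If $R\ge L$, we are done, because $F(\theta,L)\le L$. Otherwise, Lemma~\ref{lem:floor} and the monotonicity of $s_t$ give $cT\,\E[e^{-s_{T+1}}]\le R<L$. By Jensen's inequality,
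\begin{equation}\label{eq:end}
\E[(L-s_{T+1})^+]\le\log\bigl(1+T\,\E[e^{-s_{T+1}}]\bigr)\le C\log L.
\end{equation}
Combining the last three displays proves the bound. \qed

\subsection{Proof of Theorem~\ref{thm:bin}}

Again put $L=\log T$.

\paragraph*{Part (a).}
Theorem~\ref{thm:local} with $I=[-1,1]$ gives $R^*_{2,1}(T)=\int_0^1F(\theta,L)\,d\theta+O(\log^2L)$. For $r\ge1$, changing variables to $\sigma=\sigma(\theta)$ gives
\begin{align*}
\int_0^1\kappa(\sigma(\theta)r)\,d\theta
&=\frac1r\int_0^{r/\sqrt2}\kappa(y)\,dy+\int_0^{1/\sqrt2}\kappa(\sigma r)\bigl((1-\sigma^2)^{-3/2}-1\bigr)\,d\sigma\\
&=\frac{\log r+\gamma_1}{er}+O(r^{-2})
\end{align*}
for an absolute constant $\gamma_1$. The second line uses $|\kappa(y)-1/(ey)|\le C/y^2$ in both integrals, and $(1-\sigma^2)^{-3/2}-1=O(\sigma^2)$. Substituting $r=\sqrt{2s}$,
\[
\int_0^1F(\theta,L)\,d\theta=\frac{\sqrt{2L}}{2e\log2}\bigl(\log\sqrt{2L}+\gamma_1-1\bigr)+O(\log L).
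\]
This is the stated formula, with $C_0=\log2+2\gamma_1-2$.

\paragraph*{Part (b).}
We have $F(\theta,L)\le F(0,L)=L/(2\sqrt{2\pi}\log2)$, which gives the upper bound. Since $\kappa$ is $1$-Lipschitz, $F(\theta,L)\ge F(0,L)-|\theta|L^{3/2}$. For the lower bound, apply Theorem~\ref{thm:local} with $I=[-L^{-3/2},L^{-3/2}]$.

\paragraph*{Part (c), lower bound.}
Fix $\eps\in(0,1/8)$. From now on, constants may depend on $d$ and $\eps$. The isodiametric inequality gives $\tilde s_t\le s_t$. If $\tilde s_t$ exceeds a suitable constant, Lemma~\ref{lem:price} and \eqref{eq:flow} give
\[
\rho_t\ge(1-\eps)q_tf_t\ge(1-\eps)q_t\sup_{\theta'\in I_t}f(\theta',s_t).
\]
Otherwise, Lemma~\ref{lem:floor} gives $\rho_t\ge c_\eps$ for some $c_\eps>0$. Redefine
\[
G(\theta,s):=\frac d{2\log2}\int_0^s\min\{c_\eps,\ (1-\eps)f(\theta,u)\}\,du.
\]
The integrand is nonincreasing, so \eqref{eq:bit} shows that \eqref{eq:drift} holds for this $G$. Here $s_1=0$. A policy with regret $R<L$ satisfies \eqref{eq:end}, and therefore $R\ge\E[G(\theta,L)]-C\log L$. For each $\theta\ne0$, Lemma~\ref{lem:kappa}(b) gives
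\[
\frac{G(\theta,L)}{\sqrt L}\longrightarrow\frac{(1-\eps)\,d}{\sqrt2\,e\log2\;\sigma(\theta)}.
\]
Apply Fatou's lemma and let $\eps\downarrow0$.

\paragraph*{Part (c), upper bound.}
Put $\beta=(1+\eps)/2$. We first describe a bisection routine for a basis of unit vectors $\be_1,\dots,\be_d$. Choose $M_0\ge1$ such that $\|u\|\le M_0\max_i|\be_i\cdot u|$ for all $u\in\R^d$. The routine maintains a box
\[
\{\theta':|\be_i\cdot(\theta'-m)|\le\Delta_i\text{ for all }i\}
\]
that contains $\theta$, starting from $m=0$ and $\Delta_i=1$.

Stage $n\ge0$ treats the coordinate $i\equiv n+1\pmod d$. It is a search with center $m$ and level $s^{(n)}=(2n/d)\log(1/\beta)$, where $\mathcal C$ consists of the unit vectors within $\eps/M_0$ of $\be_i$. At the start of the stage, $\Delta_i=\beta^{\lfloor n/d\rfloor}$ is the largest half-width, so
\[
\|\theta-m\|\le M_0\Delta_i\le2M_0e^{-s^{(n)}/2}.
\]
The answer implies either $\be_i\cdot(\theta-m)\ge-\eps\Delta_i$ or $\be_i\cdot(\theta-m)\le\eps\Delta_i$. After recentering, $\Delta_i$ can be replaced by $\beta\Delta_i$, which completes the induction.

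The policy has two phases. First, run the routine with the standard basis until $M_0\max_i\Delta_i\le\eps\|m\|$. This takes $O(1+\log(1/\|\theta\|))$ stages. Each costs $O(1)$, by Lemma~\ref{lem:search} with $\chi=0$. So this phase has expected regret $O(1)$. At its end, the unit vector $\be_0=m/\|m\|$ is within $2\eps$ of $\theta/\|\theta\|$.

Second, restart the routine with a basis whose vectors are all within $\eps$ of $\be_0$. Use a rotated copy of one fixed basis, so that $M_0$ depends only on $d$ and $\eps$. Every direction in every set $\mathcal C$ is then within $4\eps$ of $\theta/\|\theta\|$, so Lemma~\ref{lem:search} applies with $\chi=1-4\eps$. Once $s^{(n)}>L$, stop searching and announce the sign of $x_t\cdot m+z_t$. These final rounds cost $O(Te^{-L})=O(1)$ in total. Summing over the stages,
\[
\E[\Reg(T)]\le\frac d{2\log(1/\beta)}\,\E\int_0^L\kappa\bigl(\chi\sigma(\theta)\sqrt{2s}\bigr)\,ds+O(\log^2L).
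\]
We have $\kappa(y)\le C/y$, and $\E[1/\sigma(\theta)]<\infty$ for $d\ge2$. Dominated convergence gives
\[
\limsup_{T\to\infty}\frac{R^*_{2,d}(T)}{\sqrt L}\le\frac{d\;\E[1/\sigma(\theta)]}{\sqrt2\,e\,\chi\log(1/\beta)}.
\]
Letting $\eps\downarrow0$ completes the proof. \qed

\end{document}
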